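\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{construction}[thm]{Construction}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\U}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Pseudorandom Generators for Low-Degree Polynomials via Approximate Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dwivedi, Guo and Volk (RANDOM 2024) that $n$-variate
polynomials of degree at most $d$ over $\FF_q$ can be fooled with seed length $O(d\log n+\log q)$
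when the field and its characteristic are large enough in terms of $d$. The proof needs only
characteristic greater than $d$ and $q\ge Cd^4/\eps^2$, where $\eps$ is the error. The original
theorem asks for a field of size exponential in $d$.

The generator outputs a random linear combination of two points of a hitting set. The original
analysis, and its recent simplification by Cohen and Goldgraber, factor a polynomial into power
series and exclude exponentially many ways of grouping the factors. We instead compare
coefficients to extract an approximate $k$-th root. This leaves one test of degree at most $d$ for
each divisor $k$ of the degree.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A computation that uses random bits can often make do with far fewer, because it is too weak to
tell a well-chosen distribution from the uniform one. A \emph{pseudorandom generator} (PRG) for a
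class of tests produces such a distribution from a short random seed. This paper concerns tests
that are polynomials of degree at most $d$ in $n$ variables over a finite field $\FF_q$. The value
of such a polynomial on the output of the generator should be distributed almost as it is on a
uniform point of $\FF_q^n$, up to statistical distance $\eps$. Any such generator needs a seed of
length $\Omega(d\log(n/d)+\log q+\log(1/\eps))$ \cite{ABK08}.

Over arbitrary fields, the study of this problem began with the small-bias spaces of Naor and Naor
\cite{NN93}, which handle $d=1$. Sums of small-bias spaces handle higher degrees
\cite{BV10,Lov09,Vio09}, with a seed that is exponential in $d$. A polynomial dependence on $d$
over $\FF_2$ was achieved only recently \cite{CHLLTV26}.

Over large fields one can count points on curves, and shorter seeds are known. Bogdanov
\cite{Bog05} used a \emph{hitting set generator} (HSG) to select a plane on which the test behaves
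as it does on the whole space. With the HSG of Guruswami and Xing \cite{GX14}, this gives seed
length $O(d^4\log n+\log q)$. Derksen and Viola \cite{DV22} identified \emph{indecomposability} as
the property that a restriction should preserve. They reached seed length $O(d\log(dn)+\log q)$,
over fields whose size grows with $n$. Dwivedi, Guo and Volk combined the two approaches with
Lecerf's work on factorization \cite{Lec07} and made the field size independent of $n$.

\begin{thm}[{\cite[Theorem~1.1]{DGV24}}]
\label{thm:dgv}
There is an absolute constant $C$ with the following property. If
$\mathrm{char}(\FF_q)\ge d(d-1)+1$ and $q\ge C(d2^d/\eps+d^4/\eps^2)$, then $n$-variate
polynomials of degree at most $d$ over $\FF_q$ have an explicit PRG with error $\eps$ and seed
length $O(d\log n+\log q)$.
\end{thm}

Cohen and Goldgraber \cite{CG26} have since obtained the same seed length in every characteristic,
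for $q\ge C(d\log d)^4/\eps^2$. They replace Lecerf's results by a direct argument with Hensel
lifting, and they reduce the field size using a new kind of HSG whose outputs are polynomials.
Their argument, run with an ordinary HSG, is the simplest earlier proof of Theorem~\ref{thm:dgv}
that we know.

\subsection{Our Results}

We give a simpler proof of Theorem~\ref{thm:dgv}, which works under weaker hypotheses.

\begin{thm}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n,d\ge1$ and $0<\eps<1$, and
let $\FF_q$ be a field of characteristic $p$ and size $q\ge Cd^4/\eps^2$. Then there is an explicit
generator with seed length $O(d\log n+\log q)$ that fools, with error $\eps$, every $n$-variate
polynomial over $\FF_q$ whose degree is at most $d$ and is not divisible by $p$. In particular, if
$p>d$, it fools all $n$-variate polynomials of degree at most $d$.
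\end{thm}

A prime $p\ge d(d-1)+1$ is greater than $d$, so Theorem~\ref{thm:main} contains
Theorem~\ref{thm:dgv}. It also contains \cite[Theorem~1.2]{DGV24}, which reaches field size
$O(d^4/\eps^2)$ for polynomials of prime degree only. The following table lists the conditions
under which seed length $O(d\log n+\log q)$ is obtained, with constant factors in the field size
suppressed. Note that we do not recover the result of \cite{CG26} when $p\le d$.

\begin{center}
\begin{tabular}{l|c|c}
 & \textbf{Field Size} & \textbf{Characteristic} \\ \hline
\cite{DGV24} & $d2^d/\eps+d^4/\eps^2$ & $p>d(d-1)$ \\
\cite{CG26} & $(d\log d)^4/\eps^2$ & any \\
Theorem~\ref{thm:main} & $d^4/\eps^2$ & $p>d$
\end{tabular}
\end{center}

\subsection{Proof Techniques}

Up to a cosmetic change, our generator is that of \cite{DGV24}: draw $\ba$ and $\bb$ independently
from an HSG, and output a random linear combination of them. As in \cite{DV22}, it is enough to fool
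polynomials $f$ that are indecomposable, that is, not of the form $g(h)$ with $g$ univariate of
degree at least two. The main task is to show that $f(x\bb+y\ba)$ is then likely to be
indecomposable too.

Both \cite{DGV24} and \cite{CG26} turn this task into one about factorization. They adjoin a
variable $t$, and use the fact that $f$ is indecomposable exactly when $f-t$ is irreducible over
$\overline{\FF_q(t)}$. They check with a resultant that Hensel lifting applies, and split $f-t$ into
$d$ linear factors whose coefficients are power series. A factor of the restriction may correspond
to any subset of these, so about $2^d$ subsets must be excluded, each by its own low-degree
polynomial in $\bb$.

We keep from \cite{DGV24} the idea of covering the bad $\bb$ by several low-degree hypersurfaces,
but we never factor anything. Let $\deg f=d$, and suppose that $f(x\bb+y\ba)=g(h(x,y))$ with
$\deg g=k$. After a normalization, two things happen.
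\begin{enumerate}
\item The inner polynomial is forced. The leading coefficients of $g(h)$ in $y$ are those of $h^k$,
and they determine $h$. It follows that $h=R(x\bb,y)$, where $R$ is a polynomial of degree $d/k$
that does not depend on $\bb$.
\item The outer polynomial is forced. It can be read off from the line $x=0$, which does not depend
on $\bb$ either.
\end{enumerate}
Evaluating at $(x,y)=(1,0)$ now gives $f(\bb)=g(R(\bb,0))$. This is an equation of degree at most
$d$ in $\bb$, and it is not an identity, because $f$ is indecomposable. So the HSG has to avoid just
one hypersurface for each divisor $k$ of $d$. Lemma~\ref{lem:key} makes this precise.

The polynomial $R$ is an \emph{approximate root} in the sense of Abhyankar and Moh \cite{AM73}. That
it determines decompositions is well known: this is the basis of the algorithms of Kozen and Landau
\cite{KL89} and von zur Gathen \cite{Gat90}; see also Bodin \cite{Bod10}. The closest earlier use is
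by Bodin, Ch\`eze and D\`ebes \cite{BCD12}, who show that indecomposability survives restriction to
a general line when $p>d$. Our contribution is to extract from this classical tool a short list of
tests of degree $d$, and to base the analysis of the generator on them.

Apart from the Schwartz--Zippel lemma, we quote three results: the HSG of \cite{GX14}, and the
theorems of Stein and Weil on a single polynomial in two variables. The last two serve only to prove
the bivariate case of the equidistribution lemma \cite[Lemma~12]{DV22}, which both earlier proofs
quote for any number of variables. We need only the bivariate case because the uniform distribution
is itself an HSG, so one argument covers both the generator and a truly random input. The proof uses
no power series, resultants or transcendental extensions, and it does not need the theorems of
\cite{BDN09,CN10} on indecomposability that are quoted in \cite{DGV24}.

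\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notations.}
Throughout, $\FF_q$ is a finite field of characteristic $p$, and $\Fbar$ is its algebraic closure.
We write $\bz=(z_1,\dots,z_n)$ for a tuple of variables, while $x$, $y$ and $w$ are single
variables. The total degree is $\deg$, the degree in $y$ is $\deg_y$, and the zero polynomial has
degree $-\infty$. The uniform distribution on a finite set $A$ is $\U_A$. The statistical distance
between $X$ and $Y$ is
\[
\Delta(X,Y)=\frac12\sum_t\bigl|\Pr[X=t]-\Pr[Y=t]\bigr|
=\sum_t\max\bigl\{0,\ \Pr[Y=t]-\Pr[X=t]\bigr\}.
\]
It does not increase when the same function is applied to $X$ and to $Y$.

\paragraph{Pseudorandom Generators and Hitting Set Generators.}
For a map from a nonempty finite set $S$ to $\FF_q^n$, we call $\log|S|$ the \emph{seed length}. The
map is \emph{explicit} if it can be computed efficiently.

\begin{defn}
A map $G:S\to\FF_q^n$ \emph{fools} $f\in\FF_q[\bz]$ with error $\eps$ if
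$\Delta\bigl(f(G(\U_S)),f(\U_{\FF_q^n})\bigr)\le\eps$. It is a \emph{PRG} for a class of polynomials
if it fools every member of the class.
\end{defn}

\begin{defn}
A map $H:T\to\FF_q^n$ is an \emph{HSG for degree $d$ with density $1-\delta$} if
$\Pr[Q(H(\U_T))=0]\le\delta$ for every nonzero $Q\in\FF_q[\bz]$ of degree at most $d$.
\end{defn}

By the Schwartz--Zippel lemma, the identity map of $\FF_q^n$ is an HSG for degree $d$ with density
$1-d/q$. Almost the same density is possible with a short seed.

\begin{thm}[\cite{GX14}]
\label{thm:hsg}
There is an absolute constant $C_0\ge1$ such that, whenever $n\ge2$, $0<\delta<1$ and
$q\ge C_0d/\delta$, there is an explicit HSG $H:T\to\FF_q^n$ for degree $d$ with density $1-\delta$
and seed length $O(d\log n+\log(1/\delta))$.
\end{thm}

\paragraph{Indecomposable Polynomials.}

\begin{defn}
Let $f$ be a non-constant polynomial over a field $\FF$. A \emph{decomposition} of $f$ over $\FF$,
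of \emph{outer degree} $k\ge2$, is an identity $f=g(h)$ in which $h$ is a polynomial over $\FF$ and
$g\in\FF[w]$ has degree $k$. If $f$ has no decomposition over $\FF$, it is \emph{indecomposable}
over $\FF$.
\end{defn}

In a decomposition we have $\deg f=k\deg h$, so the outer degree divides $\deg f$.

We use two classical facts about plane curves. The first is due to Stein \cite{Ste89} in
characteristic zero and to Lorenzini \cite{Lor93} in general; see also \cite{Naj05}.

\begin{thm}[Stein's inequality]
\label{thm:stein}
If $F\in\Fbar[x,y]$ has degree $d\ge1$ and is indecomposable over $\Fbar$, then $F-t$ is reducible
over $\Fbar$ for at most $d-1$ values $t\in\Fbar$.
\end{thm}

The second is Weil's bound \cite{Wei48}, in its form for affine plane curves that may be singular
(see \cite{AP96} and \cite[Section~1]{CM06}).

\begin{thm}[Weil's bound]
\label{thm:weil}
If $F\in\FF_q[x,y]$ has degree $d$ and is irreducible over $\Fbar$, then the number of its zeros in
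$\FF_q^2$ differs from $q$ by at most $(d-1)(d-2)\sqrt q+d+1$.
\end{thm}

Together they give the bivariate form of \cite[Lemma~12]{DV22}.

\begin{lem}
\label{lem:equi}
If $F\in\FF_q[x,y]$ has degree $d\ge1$ and is indecomposable over $\Fbar$, then
$\Delta\bigl(F(\U_{\FF_q^2}),\U_{\FF_q}\bigr)\le 2d^2/\sqrt q$.
\end{lem}

\begin{proof}
The distance equals $\sum_{t\in\FF_q}\max\{0,\,1/q-\Pr[F=t]\}$. By Theorem~\ref{thm:stein}, the
polynomial $F-t$ is reducible over $\Fbar$ for at most $d-1$ values of $t$, and each of these
contributes at most $1/q$. By Theorem~\ref{thm:weil}, every other $t$ contributes at most
$\bigl((d-1)(d-2)\sqrt q+d+1\bigr)/q^2$. The total is at most
$(d-1)(d-2)/\sqrt q+2d/q\le 2d^2/\sqrt q$.
\end{proof}

\section{Approximate Roots}
\label{sec:roots}

In this section $d=ke$, where $k\ge2$ and $e\ge1$ are integers and $p\nmid k$. The first two lemmas
are standard \cite{AM73,KL89,Gat90}, and we include their proofs.

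\begin{lem}
\label{lem:root}
Let $A$ be a polynomial ring over a field of characteristic $p$, and let $P\in A[y]$ be monic of
degree $d$ in $y$. There is exactly one $R\in A[y]$ that is monic of degree $e$ in $y$ and satisfies
\begin{equation}
\label{eq:root}
\deg_y(P-R^k)<d-e.
\end{equation}
Moreover, if $P$ has total degree $d$, then $R$ has total degree $e$.
\end{lem}

We call $R$ the \emph{approximate $k$-th root} of $P$.

\begin{proof}
Write $P=\sum_{i=0}^d c_iy^{d-i}$ and $R=\sum_{i=0}^e r_iy^{e-i}$, with $c_0=r_0=1$. Condition
\eqref{eq:root} says that $P$ and $R^k$ have the same coefficient of $y^{d-i}$ for $i=1,\dots,e$,
that is,
\[
c_i=k\,r_i+\sum_{\substack{i_1+\dots+i_k=i\\ 0\le i_1,\dots,i_k<i}}r_{i_1}\cdots r_{i_k}.
\]
As $k$ is invertible, these equations determine $r_1,\dots,r_e$ one after another. If $P$ has total
degree $d$, then $\deg c_i\le i$, and the same equations give $\deg r_i\le i$ by induction.
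\end{proof}

\begin{lem}
\label{lem:inner}
Let $F\in\Fbar[x,y]$ be monic in $y$, with $\deg F=\deg_yF=d$. If $F$ has a decomposition over
$\Fbar$ of outer degree $k$, then it has one in which the inner polynomial is the approximate $k$-th
root of $F$.
\end{lem}

\begin{proof}
Let $F=g(h)$ with $\deg g=k$. Comparing degrees gives $\deg h=\deg_yh=e$, so the coefficient of
$y^e$ in $h$ is a nonzero constant. Rescale $h$, and adjust $g$, so that this constant is $1$. Then
$g$ is monic, say $g=w^k+\gamma w^{k-1}+\cdots$. Replacing $h$ by $h+\gamma/k$ and $g(w)$ by
$g(w-\gamma/k)$ makes $\gamma=0$. Now $F-h^k$ is a linear combination of $1,h,\dots,h^{k-2}$, so
$\deg_y(F-h^k)\le(k-2)e<d-e$. Thus $h$ is the approximate $k$-th root of $F$.
\end{proof}

We come to the main lemma. It says that, once $\ba$ is fixed, a single polynomial of degree at most
$d$ in $\bb$ rules out all decompositions of outer degree $k$.

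\begin{lem}
\label{lem:key}
Let $f\in\FF_q[\bz]$ have degree $d$ and be indecomposable over $\FF_q$. Let $f_d$ be its
homogeneous part of degree $d$, and let $\ba\in\FF_q^n$ satisfy $f_d(\ba)\ne0$. Then there is a
nonzero $Q_k\in\FF_q[\bz]$ of degree at most $d$ that vanishes at every $\bb\in\FF_q^n$ for which
$f(x\bb+y\ba)$ has a decomposition over $\Fbar$ of outer degree $k$.
\end{lem}

\begin{proof}
Scale $f$ so that $f_d(\ba)=1$. Then $P(\bz,y)=f(\bz+y\ba)$ has total degree $d$ and is monic of
degree $d$ in $y$. Let $R\in\FF_q[\bz][y]$ be its approximate $k$-th root, which has total degree
$e$. Substituting $\bz=x\bb$ preserves \eqref{eq:root}. So for every $\bb$, the approximate $k$-th
root of $P(x\bb,y)=f(x\bb+y\ba)$ is $R(x\bb,y)$.

Call $\bb$ \emph{bad} if $f(x\bb+y\ba)$ has a decomposition over $\Fbar$ of outer degree $k$. If no
$\bb$ is bad, take $Q_k=1$. For a bad $\bb$, Lemma~\ref{lem:inner} gives $g\in\Fbar[w]$ of degree
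$k$ with
\begin{equation}
\label{eq:plane}
f(x\bb+y\ba)=g\bigl(R(x\bb,y)\bigr).
\end{equation}
Setting $x=0$ gives $f(y\ba)=g(R(\mathbf 0,y))$. The powers of $R(\mathbf 0,y)$ are monic
polynomials over $\FF_q$ of distinct degrees, so this identity determines the coefficients of $g$,
from the highest down, as elements of $\FF_q$. The identity does not involve $\bb$. Hence $g$ lies in
$\FF_q[w]$ and is the same for all bad $\bb$. Define
\[
Q_k(\bz)=f(\bz)-g\bigl(R(\bz,0)\bigr)\in\FF_q[\bz].
\]
Its degree is at most $ke=d$, and it is nonzero because $f$ is indecomposable over $\FF_q$. Setting
$(x,y)=(1,0)$ in \eqref{eq:plane} shows that $Q_k(\bb)=0$ for every bad $\bb$.
\end{proof}

\section{Proofs of the Main Theorems}
\label{sec:proofs}

\begin{construction}
Given a map $H:T\to\FF_q^n$, let $S=T\times T\times\FF_q\times\FF_q$ and define
$G_H:S\to\FF_q^n$ by
\[
G_H(r,s,u,v)=u\cdot H(s)+v\cdot H(r).
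\]
We write $X_H=G_H(\U_S)$ for its output on a uniform seed.
\end{construction}

\begin{lem}
\label{lem:uniform}
Let $H$ be an HSG for degree $d$ with density $1-\delta$. Let $f\in\FF_q[\bz]$ be indecomposable
over $\FF_q$, of degree $m\le d$ with $p\nmid m$. Then
\[
\Delta\bigl(f(X_H),\U_{\FF_q}\bigr)\le d\delta+2d^2/\sqrt q.
\]
\end{lem}

\begin{proof}
Let $\ba=H(r)$ and $\bb=H(s)$ for independent uniform $r,s\in T$, and put $F=f(x\bb+y\ba)$. With
probability at least $1-\delta$, the degree-$m$ part of $f$ is nonzero at $\ba$. Fix such an $\ba$;
then $\deg F=m$ for every $\bb$. Apply Lemma~\ref{lem:key}, with $m$ in place of $d$, to each
divisor $k\ge2$ of $m$. This gives at most $m-1$ polynomials $Q_k$, each of which vanishes at $\bb$
with probability at most $\delta$. If none of them vanishes, then $F$ is indecomposable over $\Fbar$.

So, except with probability $m\delta\le d\delta$ over $(r,s)$, the polynomial $F$ has degree $m$ and
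is indecomposable over $\Fbar$. For each such $(r,s)$, Lemma~\ref{lem:equi} shows that
$f(G_H(r,s,u,v))=F(u,v)$ is within distance $2d^2/\sqrt q$ of uniform when $u$ and $v$ are uniform.
Averaging over $(r,s)$ proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ the identity map is a suitable generator, so assume $n\ge2$. Let $C=(2C_0+5)^2$ and
$\delta=C_0d/q<1$, and let $H$ be the HSG given by Theorem~\ref{thm:hsg}. The map $G_H$ is explicit,
and its seed length is $2\log|T|+2\log q=O(d\log n+\log q)$.

Constant polynomials are fooled with no error. Let $f$ be non-constant, with $\deg f\le d$ and
$p\nmid\deg f$. Among all ways of writing $f=g(h)$ with $g\in\FF_q[w]$ and $h\in\FF_q[\bz]$, allowing
$\deg g=1$, choose one with $\deg h$ minimal. Then $h$ is indecomposable over $\FF_q$, and $\deg h$
divides $\deg f$, so $p\nmid\deg h$. Since $f$ is a function of $h$, it suffices to fool $h$.

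Let $I$ be the identity map of $\FF_q^n$. As $d/q\le\delta$, both $H$ and $I$ are HSGs for degree $d$
with density $1-\delta$. By Lemma~\ref{lem:uniform}, each of $h(X_H)$ and $h(X_I)$ is within distance
$d\delta+2d^2/\sqrt q$ of $\U_{\FF_q}$. Also, $X_I$ is exactly uniform on $\FF_q^n$ once we condition
on any $(u,v)\ne(0,0)$, so $\Delta(X_I,\U_{\FF_q^n})\le1/q^2$. By the triangle inequality,
\[
\Delta\bigl(h(X_H),h(\U_{\FF_q^n})\bigr)
\le\frac{2C_0d^2}{q}+\frac{4d^2}{\sqrt q}+\frac1{q^2}
\le\frac{(2C_0+5)\,d^2}{\sqrt q}\le\eps.
\]
Finally, if $p>d$, then no degree between $1$ and $d$ is divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dgv}]
We may assume $d\ge1$ and $\eps<1$. The hypothesis on the characteristic gives $p>d$: for $d\ge2$
because $d(d-1)\ge d$, and for $d=1$ because $p\ge2$. The hypothesis on the field size gives
$q\ge Cd^4/\eps^2$. Now apply Theorem~\ref{thm:main}.
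\end{proof}

\section{Open Problems}
\label{sec:open}

Our argument uses the characteristic only to divide by the outer degree $k$. When $p$ divides $k$,
approximate roots need not exist, and we do not know a substitute that keeps the number of tests
polynomial in $d$ by an equally simple argument. Such a substitute might extend
Theorem~\ref{thm:main} to all polynomials in every characteristic, and so remove the logarithmic
factors from the field size in \cite{CG26}.

A second question is whether the same seed length is possible over fields much smaller than $d^4$.
The choice of the plane contributes only $O(d^2/q)$ to our error. The bottleneck is the term
$d^2/\sqrt q$, which comes from applying Weil's bound to each fiber separately.

\end{document}
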